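# Counting locally optimal RNA secondary structures with one random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fusy and Clote proved that the number of RNA secondary structures of length $n$ is asymptotic to $c\gamma^n n^{-3/2}$, and that their number of base pairs is asymptotically normal. Their theorem covers unrestricted, saturated and G-saturated structures, with arbitrary thresholds and weights. We give a short, self-contained proof of the full theorem. It reads a structure stem by stem as a random walk, and uses no functional equation and no singularity analysis.

## 1. The theorem

Fix integers $\theta,\tau\ge0$. Consider words made of dots $\bullet$ and balanced parentheses. A *link* is a pair $(i,j)$ of positions of matching parentheses. A *stem* is a maximal sequence of links $(i,j),(i+1,j-1),\dots$. The word is a *structure* if every link has $j-i>\theta$ and every stem has at least $\tau+1$ links. We consider three classes:

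* **all** structures;
* **saturated** structures, to which no link can be added;
* **G-saturated** structures, to which no link can be added that extends a stem.

For $\tau>0$ an added link must extend a stem, so the last two classes coincide. We therefore take $\tau=0$ in the saturated class.

A dot just before "(" may be marked as a $5'$-*dangle*, and a dot just after ")" as a $3'$-*dangle*. No dot carries both marks. Fix $p>0$ and $q\ge0$, and give each structure the weight
$$p^{\#\text{links}}\sum_{\text{markings}}q^{\#\text{dangles}}.$$
Thus $q=0$ is the model without dangles. In the chosen class, let $Z_{n,\ell}$ be the total weight of the structures of length $n$ with $\ell$ links. Put $Z_n=\sum_\ell Z_{n,\ell}$, and define the random number of links $X_n$ by $\mathbb P(X_n=\ell)=Z_{n,\ell}/Z_n$.

**Theorem** (Fusy and Clote [8, Propositions 1 and 2 and Section 6]). *For each class and all $\theta,\tau,p,q$ as above, there are computable constants $c,\gamma,\mu,\sigma>0$ such that*
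$$Z_n\sim c\,\gamma^n n^{-3/2},\qquad \frac{X_n-\mu n}{\sigma\sqrt n}\xrightarrow{\ d\ }\mathcal N(0,1).$$

### Previous work

The unrestricted count is due to Stein and Waterman [11]. Clote [1] counted saturated structures, and Clote, Kranakis, Krizanc and Salvy [2] gave another proof together with a Gaussian law. G-saturated structures were introduced by Evers and Giegerich [6].

The only proof of the full theorem known to me is that of [8]. It passes to dual plane trees with weighted corners and edges, and derives functional equations for auxiliary families of marked trees. In the G-saturated case this involves counting independent sets on paths and cycles. The derivations are then repeated with dangles. The conclusion rests on the Drmota–Lalley–Woods theorem [7, VII.6] and Drmota's limit theorem [3], both extended from polynomial to rational equations, and on a separate criterion for $\sigma>0$.

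### What is new

The contribution is a proof that needs none of those ingredients.

* Each class, with its dangles, is described by one factorization of words on two letters.
* One identity, (4), expresses $Z_{n,\ell}$ through a sum of independent vectors.
* One Gaussian estimate then gives the count and the limit law together. Four explicit steps of the walk give both aperiodicity and $\sigma>0$.

The proof also yields a local limit law, (7), which is not stated in [8].

The tools are classical: the Łukasiewicz code, exponential tilting, the cycle lemma [4], and the Fourier proof of Gnedenko's local limit theorem. Their combination is standard for branching processes [5, 10]. In particular, Kortchemski [9] sums a local limit estimate over the number of vertices to count trees by leaves, as we do over the number of stems. Everything needed from these tools is proved below.

## 2. A structure is a list of blocks

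Take the word strictly inside a link and replace each outermost factor "(…)" by a star $\star$. The result is the *loop* of that link. The same operation on the whole structure gives the *exterior loop*. A link is the innermost link of its stem exactly when its loop is not the single letter $\star$.

Record each stem as a *block* $(h,\lambda)$, where $h\ge\tau+1$ is its number of links and $\lambda\ne\star$ is the loop of its innermost link. List the blocks in the order in which the stems open. For example,
$$\bullet((\bullet(\bullet)(\bullet\bullet)))$$
has exterior loop $\bullet\star$ and blocks $(2,\bullet{\star}{\star})$, $(1,\bullet)$, $(1,\bullet\bullet)$.

To recover the structure, start from the exterior loop. For each block in turn, replace the leftmost star by $\lambda$ enclosed in $h$ pairs of parentheses. This step adds
$$N=2h+\#\text{dots of }\lambda\ \text{ positions},\qquad L=h\ \text{ links},\qquad D=\#\text{stars of }\lambda-1\ \text{ stars}.$$
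An exterior loop with $k\ge1$ stars and a list of $m$ blocks therefore fit together exactly when
$$k+D_1+\dots+D_i>0\quad(0\le i<m),\qquad k+D_1+\dots+D_m=0. \tag{1}$$

**Allowed loops.** Membership in a class is a condition on each loop separately. Call a maximal nonempty run of dots a *gap*, and call the loop of a link a *hairpin* if it has no star. The threshold $\theta$ says that hairpins have at least $\theta$ dots. Two dots can be joined without a crossing exactly when they lie in the same loop. If a star separates them, their distance automatically exceeds $\theta$. This gives the following descriptions.

* A structure is saturated if and only if every loop has at most one gap, of length at most $\theta+1$.
* A structure is G-saturated if and only if no stem extends outward or inward. The first condition says that no loop contains $\bullet{\star}\bullet$. The second says that hairpins have at most $\theta+1$ dots, and that no other loop of a link both begins and ends with a dot.

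**Weights of loops.** A dot can be a dangle exactly when it is next to a star, so the weight of a structure factors over its gaps and links. Let $t$ mark dots and $y$ mark stars. Put $d=t+\dots+t^{\theta+1}$ in the saturated class and $d=t/(1-t)$ otherwise. A gap next to just one star, and a gap between two stars, have respective series
$$u=(1+q)d,\qquad v=(1+q)^2d-q^2t.$$
The subtraction removes the doubly marked single dot.

Let $H$ count the allowed hairpins. Among allowed loops with at least one star, let $I$ count the loops of links and $R$ the exterior loops.

| class | $H$ | $I$ | $R$ |
|---|---|---|---|
| all | $\dfrac{t^\theta}{1-t}$ | $\dfrac{(1+u)^2y}{1-(1+v)y}$ | $I$ |
| saturated | $t^\theta(1+t)$ | $\dfrac{(1+2u)y}{1-y}+\dfrac{vy^2}{(1-y)^2}$ | $I$ |
| G-saturated | $t^\theta(1+t)$ | $\dfrac{1+2uy}{1-y-vy^2}-1$ | $\dfrac{(1+uy)^2}{1-y-vy^2}-1$ |

The first row inserts gaps freely into a row of stars, and the second inserts at most one.

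For the third row, glue each gap to its neighbouring stars. Avoiding $\bullet{\star}\bullet$ means that no star is used twice. The loop is then, uniquely, a sequence of tiles $\star$ and $\star\,\text{gap}\,\star$, with an optional prefix $\text{gap}\,\star$ and an optional suffix $\star\,\text{gap}$. The loop of a link may not have both the prefix and the suffix. The term $-1$ removes the empty word.

Let $w(B)$ be the weight of a block $B$, namely $p^L$ times the dangle weight of its loop. Summing over all allowed blocks gives
$$K(t,y):=\sum_B w(B)\,t^Ny^D=\frac{(pt^2)^{\tau+1}}{1-pt^2}\cdot\frac{H+I-y}{y}. \tag{2}$$

Let $\Omega\subset(0,\infty)^2$ be the set where this sum converges. It is defined by requiring each geometric series above to have ratio less than $1$. Hence $\Omega$ is open, and $R$ also converges on $\Omega$. Except in the saturated class, $t<1$ on $\Omega$.

## 3. The random walk

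We choose $t$ and $y$ so that the terms of (2) are probabilities and $D$ has mean zero. Subscripts on $K$ and $R$ denote partial derivatives.

**Lemma 1.** *There is a unique $(\rho,\eta)\in\Omega$ at which $K=1$ and $K_y=0$.*

*Proof.* By (2), $K(t_1,\frac12)<1$ for some small $t_1>0$. Consider the nonempty set $\{t\ge t_1,\ K\le1\}$. It is closed in $(0,\infty)^2$, because $K$ is the supremum of its continuous partial sums. On this set $t<p^{-1/2}$, and the loops $\bullet^\theta$ and ${\star}{\star}$ give $K\ge\varepsilon(y^{-1}+y)$ for some $\varepsilon>0$. So the set is compact.

Take a point of it with maximal $t$. If $K<1$ or $K_y\ne0$ there, then $K<1$ at some point with the same $t$. Since $\Omega$ is open, we could then increase $t$, a contradiction.

For uniqueness, note that $K$ is strictly convex in $y$. At any solution, $\eta$ is therefore the unique minimizer of $K(\rho,\cdot)$, and the minimum is $1$. As $K$ is strictly increasing in $t$, this happens for only one $\rho$. ∎

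Let $\xi=(N,L,D)$ be the vector of a random block, chosen with probability $w(B)\rho^N\eta^D$. Then $\mathbb ED=\eta K_y(\rho,\eta)=0$. Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$.

Independently, choose an exterior loop. A loop with $j$ dots, $k\ge1$ stars and weight $w$ gets probability $kw\rho^j\eta^k/A$, where $A=\eta R_y(\rho,\eta)$. Put
$$\xi_0=(j,0,k),\qquad S_m=\xi_0+\xi_1+\dots+\xi_m.$$
Since $\Omega$ is open and $L\le N$, both $\xi_0$ and $\xi$ have finite moment generating functions near the origin.

With $a=\mathbb EN$ and $b=\mathbb ED^2$, the constants of the theorem will be
$$\gamma=\frac1\rho,\qquad c=A\sqrt{\frac{a}{2\pi b}},\qquad \mu=\frac{\mathbb EL}{a},\qquad \sigma^2=\frac1a\Big(\mathbb EJ^2-\frac{(\mathbb E[JD])^2}{b}\Big), \tag{3}$$
where $J=L-\mu N$ has mean zero. They are computable. Indeed, $(\rho,\eta)$ is the unique solution of explicit rational equations and inequalities, and the moments of $\xi$ are obtained by applying $t\partial_t$, $p\partial_p$ and $y\partial_y$ to (2).

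**Lemma 2.** *For $\ell\ge1$,*
$$\rho^nZ_{n,\ell}=A\sum_{m=1}^n\frac1m\,\mathbb P\big(S_m=(n,\ell,0)\big). \tag{4}$$

*Proof.* We first prove the cycle lemma: if integers $D_1,\dots,D_m\ge-1$ sum to $-k<0$, then exactly $k$ of their $m$ rotations satisfy (1).

Extend their partial sums to a sequence $(s_i)_{i\in\mathbb Z}$ by $s_{i+m}=s_i-k$. The rotation ending at $i$ satisfies (1) if and only if $s_j>s_i$ for all $j<i$. The sequence goes from $+\infty$ to $-\infty$ and descends by at most one at a time. So each integer level has exactly one such index $i$. Shifting $i$ by $m$ lowers the level by $k$, so there are $k$ such indices per period.

Now consider a structure of length $n$ with $m$ blocks. By (1), its weight times $\rho^n$ equals
$$w\rho^j\eta^k\prod_{i=1}^m w(B_i)\rho^{N_i}\eta^{D_i},$$
because the powers of $\eta$ cancel. This product, the length and the number of links are all invariant under rotation of the blocks. When summing, we may therefore drop the inequalities in (1) and insert the factor $k/m$. This gives (4). ∎

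**Lemma 3.** *The matrix $\operatorname{Cov}(N,J,D)$ is positive definite, so $b>0$ and $\sigma>0$. Let $g_s$ be the centred Gaussian density with covariance $s\operatorname{Cov}(N,J,D)$. Then, uniformly in $n$ and $\ell$,*
$$\mathbb P\big(S_m=(n,\ell,0)\big)=g_m(n-am,\ \ell-\mu n,\ 0)+O(m^{-2}). \tag{5}$$

*Proof.* With $h=\tau+1$, every class allows the four blocks
$$(h,\bullet^\theta),\quad(h,\bullet^{\theta+1}),\quad(h+1,\bullet^\theta),\quad(h,\bullet\star).$$
Subtracting the vector of the first from those of the others gives $(1,0,0)$, $(2,1,0)$ and $(1-\theta,0,1)$. These form a basis of $\mathbb Z^3$. Hence $\Sigma=\operatorname{Cov}\xi$ is positive definite. For the same reason, the function $\varphi(\omega)=\mathbb Ee^{i\omega\cdot(\xi-\mathbb E\xi)}$ satisfies $|\varphi|<1$ on the cube $[-\pi,\pi]^3$, except at $0$.

Put $\psi(\omega)=e^{-\omega^{\mathsf T}\Sigma\omega/2}$ and $\varphi_0(\omega)=\mathbb Ee^{i\omega\cdot\xi_0}$. Taylor's formula gives $\varphi-\psi=O(|\omega|^3)$ and $\varphi_0-1=O(|\omega|)$. By this and compactness, $|\varphi|$ and $\psi$ are at most $e^{-\varepsilon|\omega|^2}$ on the cube, for some $\varepsilon>0$. Therefore
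$$|\varphi_0\varphi^m-\psi^m|\le C\big(|\omega|+m|\omega|^3\big)e^{-\varepsilon(m-1)|\omega|^2}$$
on the cube. The right side has integral $O(m^{-2})$, and the integral of $\psi^m$ outside the cube is exponentially small.

By Fourier inversion, $\mathbb P(S_m=x)$ is thus within $O(m^{-2})$ of the centred Gaussian density with covariance $m\Sigma$, evaluated at $x-m\mathbb E\xi$. The change of coordinates $(N,L,D)\mapsto(N,J,D)$ has determinant $1$ and gives the lemma. ∎

## 4. Proof of the theorem

We insert (5) into (4). Let $n$ be large, and put $M=n/a$ and $W=4\sqrt n\log n$. Call a pair $(m,\ell)$ *central* if $|n-am|\le W$ and $|\ell-\mu n|\le W$.

**Noncentral terms.** Write $S_m=(S_m^1,S_m^2,S_m^3)$, and let $U$ be either $S_m^1-am$ or $S_m^2-\mu S_m^1$. On the event in (4), these equal $n-am$ and $\ell-\mu n$ respectively. Apart from the contribution of $\xi_0$, the variable $U$ is a sum of $m$ independent copies of a centred variable. So, for $m\le n$,
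$$\mathbb Ee^{\pm U/\sqrt n}\le C(1+C/n)^m=O(1).$$
Markov's inequality gives $\mathbb P(|U|>W)=O(n^{-4})$. The noncentral terms of (4), summed over both $m$ and $\ell$, therefore total $O(n^{-3})$.

The structure with no link is also negligible. In the saturated class it does not occur for $n>\theta+1$. In the other classes $\rho<1$, so $\rho^nZ_{n,0}=\rho^n=O(n^{-3})$.

**Central terms.** Fix $\ell$ such that $x=\ell-\mu n$ satisfies $|x|\le W$. The function $g_s/s$ has the form $Cs^{-5/2}e^{-Q/s}$, with $Q$ a positive definite quadratic form. Its derivative in $s$ is therefore $O(s^{-7/2})$, uniformly on $\mathbb R^3$. Central pairs have $m=M+O(W)$, so (5) gives
$$\frac1m\,\mathbb P\big(S_m=(n,\ell,0)\big)=\frac1M\,g_M(n-am,x,0)+O(n^{-3}\log n). \tag{6}$$

The function $z\mapsto g_M(z,x,0)$ is unimodal and bounded by $Cn^{-3/2}e^{-\varepsilon z^2/n}$. Comparing a sum with an integral yields
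$$\sum_{m:\,|n-am|\le W}g_M(n-am,x,0)=\frac1a\int_{\mathbb R}g_M(z,x,0)\,dz+O(n^{-3/2}).$$

This integral is the density at $(x,0)$ of a centred Gaussian pair with covariance $M\operatorname{Cov}(J,D)$. The second coordinate has density $(2\pi Mb)^{-1/2}$ at $0$. Given that it equals $0$, the first coordinate is centred Gaussian with variance $\sigma^2n$, by (3). Summing (6) over its $O(W)$ values of $m$, we obtain
$$\rho^nn^{3/2}Z_{n,\ell}=\frac{c}{\sigma\sqrt{2\pi n}}\exp\Big(-\frac{(\ell-\mu n)^2}{2\sigma^2n}\Big)+O\Big(\frac{\log^2n}{n}\Big), \tag{7}$$
uniformly for $|\ell-\mu n|\le W$.

**Conclusion.** There are $O(W)$ such values of $\ell$, so the errors in (7) total $O(n^{-1/2}\log^3n)$. On the same scale, all other values of $\ell$ contribute $O(n^{-3/2})$. The main terms form a Riemann sum. Hence, for every $r\in\mathbb R\cup\{+\infty\}$,
$$\rho^nn^{3/2}\sum_{\ell\le\mu n+r\sigma\sqrt n}Z_{n,\ell}\ \longrightarrow\ \frac{c}{\sqrt{2\pi}}\int_{-\infty}^re^{-z^2/2}\,dz.$$
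The case $r=+\infty$ is $Z_n\sim c\gamma^nn^{-3/2}$. Dividing the general case by this one gives the normal limit. ∎

## 5. Examples

For $\theta=1$, $\tau=0$ and $p=1$, numerical evaluation of (3) gives the following values.

| class | $\gamma$ | $c$ |
|---|---|---|
| all, $q=0$ | 2.6180 | 1.1044 |
| saturated, $q=0$ | 2.3547 | 1.0743 |
| G-saturated, $q=0$ | 2.4369 | 1.0886 |
| all, $q=1$ | 3.0796 | 0.9669 |

In the G-saturated row, $(\rho,\eta)\approx(0.41036,0.26247)$, $\mu\approx0.312$ and $\sigma\approx0.185$. The last row is Theorem 2 of [8].

Theorem 1 of [8] uses the Markham–Zuker convention for dangles, and it follows by changing only the loop series. In that convention, the loop of a link carries no dangles if it has one star. If it has two or more stars, an otherwise unmarked dot at either end may also dangle on the enclosing link. With $z=(1+t)^2y/(1-t)$, the series are
$$H=\frac t{1-t},\qquad I=\frac y{(1-t)^2}+\frac{(1+t)^2z^2}{(1-t)(1-z)},\qquad R=\frac z{(1-t)(1-z)}.$$
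Sections 3 and 4 apply unchanged, and give $\gamma\approx3.0604$ and $c\approx0.6400$.
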